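\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\O}{\mathcal O}
\newcommand{\shF}{\mathcal F}
\newcommand{\shH}{\mathcal H}
\newcommand{\shN}{\mathcal N}
\newcommand{\shT}{\mathcal T}
\newcommand{\foA}{\mathfrak A}
\newcommand{\foB}{\mathfrak B}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{The Hasse--Witt Matrix of a General Hypersurface Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

Let $k$ be an algebraically closed field of characteristic $p>0$. The
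Hasse--Witt matrix of a projective variety $Y$ of dimension $N$ is the
action of Frobenius $F$ on $H^N(Y,\O_Y)$. We write $\delta(Y)$ for the
dimension of its kernel. This paper is concerned with the value of
$\delta(Y)$ when $Y$ is a general hypersurface section of high degree of a
given smooth projective variety $X$.

The question goes back to the work of Katz \cite{Katz}, Miller
\cite{Miller} and Koblitz \cite{Koblitz}. Koblitz proved that the matrix is
invertible for general complete intersections in projective space. For
sections of other varieties he obtained an asymptotic statement and
formulated an invertibility conjecture. Illusie \cite{Illusie} showed that
general complete intersections in projective space are even ordinary. The
basic method is to degenerate to a union of divisors of lower degree. This
requires divisors with invertible matrix to start from, and on an arbitrary
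$X$ none are given.

There are two evident obstructions. Let $B\Omega^j_X$ be the sheaf of
locally exact $j$-forms, and put
\[
a_j(X)=\dim H^0(X,B\Omega^j_X),\qquad
b_j(X)=\dim\ker\big(F\,|\,H^j(X,\O_X)\big).
\]
By weak Lefschetz, $\delta(Y)$ is at least $a_N(X)$ and at least $b_N(X)$.
We show that in the first dimension in which these obstructions occur there
are no others, and that they do not add up.

\begin{theorem}\label{main}
Let $X$ be a smooth connected projective variety of dimension $n\ge2$ over
$k$, with an ample line bundle $L$. Suppose $a_j(X)=b_j(X)=0$ for $j<n-1$.
Then for all sufficiently large $d$, a general $Y\in|L^d|$ satisfies
\[
\delta(Y)=\max\{a_{n-1}(X),\,b_{n-1}(X)\}.
\]
\end{theorem}

\begin{theorem}\label{criterion}
Let $X$ be any smooth connected projective variety of dimension $n\ge2$ over
$k$, let $L$ be ample, and let $N<n$. The following are equivalent.
\begin{enumerate}
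\item $a_j(X)=b_j(X)=0$ for all $j\le N$.
\item There is a $d_0$ such that the general complete intersection in $X$ of
any dimension $\le N$ and any degrees $\ge d_0$ has invertible Hasse--Witt
matrix.
\end{enumerate}
\end{theorem}

There is no restriction on $p$ and no divisibility condition on the degrees.
Nor does $X$ have to be ordinary: nothing is assumed about $H^n(X,\O_X)$ or
about the higher slopes. On the other hand, we have not been able to remove
the hypothesis on $j<n-1$ from Theorem~\ref{main}, so we do not determine
$\delta(Y)$ for every $X$.

For a simple example, take the Fermat hypersurface
$X\subseteq\mathbb P^{n+1}$ of degree $p+1$, with $p\ge n$. The equation of
a hyperplane section lies in the ideal generated by the $p$-th powers of the
coordinates, and its Hasse--Witt matrix is a zero matrix of positive size.
A general union of $d$ hyperplane sections therefore has $\delta\ge d$.
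Theorem~\ref{main} says that for large $d$ this entire kernel disappears
upon smoothing.

The proof explains why. We smooth a union of many general divisors to first
order. If a kernel vector $\alpha$ and a cokernel vector $\eta$ survive,
then they satisfy a system of bilinear equations. When $n$ of the divisors
become tangent, one of these equations acquires a pole, and its leading
coefficient is a product $\sigma(\alpha)\rho(\eta)$. The first factor
vanishes only if $\alpha$ comes from $X$, and the second only if $\eta$
does. This alternative produces the maximum in Theorem~\ref{main}.

Section~1 collects facts about complete intersections and the Cartier
operator. Apart from Lemma~\ref{cone} it is standard. Section~2 defines
$\sigma$ and $\rho$ and determines when they vanish. The main tool there is
the specialization of Lemma~\ref{specialize}, whose proof can be skipped on
a first reading. In \S3 we compute the pole. We also show that if there are
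enough components, then the pieces of $\alpha$ and $\eta$ on a few of them
vary independently, so that we are free to make those few tangent. The two
theorems are deduced in \S4.

\begin{remark}
We freely extend $k$ to larger algebraically closed fields. A point of an
irreducible $k$-variety with values in such a field is \emph{generic over
$k$} if it lies over the generic point. For a module $M$ over a $k$-algebra,
$M^{(p)}$ is its base change by Frobenius. We use the relative Cartier
operator $C$, which is linear over the base. We use without further comment
that $C$ is dual to $F$, that it commutes with residues, and that on a
smooth variety a form is locally exact if and only if it is closed and
killed by $C$. See \cite{Katz2}, \S7, and, for duality and residues,
\cite{RD}.
\end{remark}

\section{Complete intersections and the Cartier operator}

\subsection{Weak Lefschetz}
Fix $X$ and $L$, and choose $e_0$ such that for all $t,t'\ge e_0$ the bundle
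$L^t$ is very ample, the map
$H^0(L^t)\otimes H^0(L^{t'})\to H^0(L^{t+t'})$ is onto, and
$H^j(X,\Omega^i_X\otimes L^{-t})=0$ for $j<n$ and all $i$. A \emph{complete
intersection} will always be one in $X$ with all degrees $\ge e_0$; we
include $X$ itself. A degree is \emph{large} if it is at least $pne_0$, and
so in particular at least $4e_0$.

\begin{lemma}\label{lefschetz}
Let $Y$ be a smooth complete intersection of dimension $m$. Then
$H^j(Y,\Omega^i_Y\otimes L^{-t})=0$ for $i+j<m$ and $t\ge e_0$. The map
$H^j(X,\Omega^i_X)\to H^j(Y,\Omega^i_Y)$ is bijective for $i+j<m$ and
injective for $i+j=m$. Moreover $a_j(Y)=a_j(X)$ and $b_j(Y)=b_j(X)$ for
$j<m$, while $\delta(Y)\ge\max\{a_m(X),b_m(X)\}$.
\end{lemma}

\begin{proof}
For a smooth divisor $D\subseteq Y$ there are exact sequences
\begin{gather*}
0\to\Omega^i_Y(-D)\to\Omega^i_Y\to\Omega^i_Y|_D\to0,\\
0\to\Omega^{i-1}_D(-D)\to\Omega^i_Y|_D\to\Omega^i_D\to0 .
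\end{gather*}
They give the first two claims by induction on the codimension. The rest
follows because restriction commutes with $F$, $d$ and $C$, and because
$a_m(Y)=b_m(Y)=\delta(Y)$ by duality.
\end{proof}

Until \S4, $Y$ is a smooth complete intersection of dimension $m\ge1$ over
$k$, and $\omega=\omega_Y$. By the lemma $Y$ is connected and
$H^j(\omega\otimes L^t)=0$ for $j>0$ and $t\ge e_0$. Let $\Gamma_e$ be the
image of $H^0(X,L^e)$ in $H^0(Y,L^e)$, and let $S_e$ be the corresponding
projective space of divisors on $Y$.

\subsection{Good intersections}

\begin{definition}
A projective scheme $T$ is \emph{good} if $F$ is bijective on every
$H^j(T,\O_T)$. We say $Y$ satisfies $(G_c)$ if for all $r\ge c$ and
$t_1,\ldots,t_r\ge e_0$, the intersection of general members of
$S_{t_1},\ldots,S_{t_r}$ is good.
\end{definition}

Good schemes are often called weakly ordinary. Empty schemes and finite
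reduced schemes are good. Goodness is open in flat projective families,
since it is the acyclicity of the cone of Frobenius, a perfect complex.
Bijectivity of $F$, or of $C$, on finite-dimensional spaces passes to stable
subspaces, quotients and extensions. Thus $(G_1)$ implies that $F$ is
bijective on $H^{m-1}(\O_Y)$, and hence that $C$ is bijective on
$H^1(\omega)$.

The next lemma is the degeneration argument of \cite{Koblitz} and
\cite{Illusie}.

\begin{lemma}\label{split}
Let $\mathbf t$ be a list of degrees. Suppose the general intersections in
$Y$ of types $(s,\mathbf t)$, $(s',\mathbf t)$ and $(s,s',\mathbf t)$ are
good. Then the union of the first two is good, and so is the general
intersection of type $(s+s',\mathbf t)$.
\end{lemma}

\begin{proof}
Use $0\to\O_{T\cup T'}\to\O_T\oplus\O_{T'}\to\O_{T\cap T'}\to0$ and
openness.
\end{proof}

In particular, it suffices to check $(G_c)$ for degrees $t_i<2e_0$. If $Y$
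satisfies $(G_2)$, then a generic divisor on $Y$ satisfies $(G_1)$. It will
be important that this remains true in codimension one.

\begin{lemma}\label{cone}
Suppose $m\ge2$ and $Y$ satisfies $(G_2)$. Let $e$ be large, and let $Y'$ be
a generic member of an irreducible hypersurface $\shH\subseteq S_e$. If $Y'$
is smooth, it satisfies $(G_1)$.
\end{lemma}

\begin{proof}
Let $T\subseteq Y$ be cut out by sections $g_1,\ldots,g_r$ of degrees
$t_i<2e_0$, with $1\le r<m$, which are generic over the field of definition
of $Y'$. Consider the set of $h\in\Gamma_e$ which do not cut out a good
divisor on $T$. It is closed, it is a proper subset by $(G_2)$, and it is
invariant under translation by $g_1\Gamma_{e-t_1}$. If $Y'\cap T$ is not
good, then the affine cone over $\shH$ is a component of this set, so it is
invariant as well. But $\shH$ is defined over $k$ and $g_1$ is generic.
Hence the cone is invariant under $\Gamma_{t_1}\Gamma_{e-t_1}=\Gamma_e$,
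which is absurd.
\end{proof}

\subsection{Forms with poles}
We treat two cases in parallel. In the \emph{absolute case}, $Y$ satisfies
$(G_1)$ and we put $\shN=0$. In the \emph{relative case}, $m\ge2$, $Y$
satisfies $(G_2)$ and we put $\shN=\omega$. For a divisor $D$ of degree at
least $e_0$ let
\[
W(D)=H^0(Y,\omega(D)/\shN).
\]
In the relative case $W(D)=H^0(D,\omega_D)$, and there is an exact sequence
\begin{equation}\label{Wsequence}
0\to H^0(\omega(D))/H^0(\omega)\to W(D)\to H^1(\omega)\to0 .
\end{equation}
In both cases $W(D)$ is locally free in families and commutes with base
change. The Cartier operator maps $W(pD)$, and in particular $W(D)$ and
$W(2D)$, to $W(D)^{(p)}$.

For a module $U$ with a map $C:U\to U^{(p)}$ we write
\[
K(U)=\ker C,\qquad Q(U)=\{\lambda\in(U^{(p)})^\vee\mid\lambda C=0\}.
\]
If $U_0\subseteq U$ is a stable direct summand and $C$ is bijective on
$U/U_0$, then $K(U_0)=K(U)$ and restriction $Q(U)\to Q(U_0)$ is bijective.

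Let $D_1,\ldots,D_r$ meet properly, and put $D_J=\bigcap_{i\in J}D_i$ and
\[
\shF_j=\sum_{|J|=j}\omega\Big(\sum_{i\in J}D_i\Big)\Big/\shN,\qquad
W_1=\sum_iW(D_i).
\]

\begin{lemma}\label{weights}
If $D_J$ is good for $2\le|J|\le j$, then $C$ is bijective on
$H^0(\shF_j)/W_1$.
\end{lemma}

\begin{proof}
Residues identify $\shF_l/\shF_{l-1}$ with
$\bigoplus_{|J|=l}\omega_{D_J}$. So $C$ is bijective on the cohomology of
$\shF_j/\shF_1$, and hence on the subspace $H^0(\shF_j)/H^0(\shF_1)$. In the
relative case $H^0(\shF_1)=W_1=\bigoplus W(D_i)$. In the absolute case
$H^0(\shF_1)/W_1$ embeds in $H^1(\omega)^{\oplus r}$, on which $C$ is
bijective.
\end{proof}

\begin{definition}
In the relative case, put $\foA=H^0(Y,B\Omega_Y^{m-1})$ and
$\foB=Q(H^1(\omega))$. These $k$-vector spaces have dimensions $a_{m-1}(Y)$
and $b_{m-1}(Y)$. For smooth $D$ we embed $\foA$ in $K(W(D))$ by
restriction, and $\foB$ in $Q(W(D))$ by \eqref{Wsequence}.
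\end{definition}

\section{Tangent tuples}

\subsection{Two invariants}

\begin{definition}
A tuple $(D_1,\ldots,D_m)$ of divisors of large degrees $e_1,\ldots,e_m$ is
\emph{admissible} if $Z=D_1\cap\cdots\cap D_m$ is finite and $D_J$ is good
for $2\le|J|\le m-1$. Over a valuation ring we require this of the special
fibre. A \emph{tangent tuple} is a tuple together with a point $x\in Y$ and
a tangent direction $\xi$ at $x$, such that every $D_i$ contains the
subscheme $(x,\xi)$ of length two.
\end{definition}

Tangent tuples form a smooth irreducible projective variety $\shT$, of
dimension one less than $\prod S_{e_i}$. The sections of large degree
vanishing on $(x,\xi)$ generate its ideal sheaf and immerse
$Y\setminus\{x\}$. So for a generic tangent tuple, Bertini's theorem shows
that $Z$ consists of $(x,\xi)$ and reduced points. Therefore the image of
$\shT$ in $\prod S_{e_i}$ is an irreducible hypersurface $\Delta(Y)$. Any
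$m-1$ members of a generic tangent tuple are jointly generic, so the tuple
is admissible.

\begin{construction}\label{rho}
Let $(D_1,\ldots,D_m)$ be admissible over a field or valuation ring $R$, and
let $D=\sum D_i$. The Grothendieck residue gives a map
\[
W(D)\longrightarrow\operatorname{Hom}_R(\O_Z,R),\qquad
\beta\longmapsto\big(v\mapsto\Res_Z(v\beta)\big).
\]
Its image is the annihilator of $1$, by the residue theorem and the Koszul
resolution of $\omega_Z$. Its kernel $W'$ is thus a direct summand commuting
with base change, and over a field $W'=H^0(\shF_{m-1})$.

A \emph{datum} is an element $\eta\in Q(W_1)$. If $m=1$ we mean instead an
element of $Q(H^0(\omega))=Q(W')$. By Lemma~\ref{weights} a datum extends
uniquely to $Q(W')$. Extend it further, in any way, to a functional
$\lambda$ on $W(D)^{(p)}$. Then $\lambda C$ vanishes on $W'$, so there is a
$u\in\O_Z$ with
\begin{equation}\label{solution}
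\lambda(C\beta)=\Res_Z(u\beta)\qquad\text{for all }\beta\in W(D).
\end{equation}
We call $(\lambda,u)$ a \emph{solution} for $\eta$. Another choice changes
$\lambda$ by the residue against an element of $\O_Z^{(p)}$. It changes $u$
by a constant and the Frobenius pull-back of that element, and so does not
change $du$. For a tangent tuple we therefore obtain a linear form
\[
\rho(\eta)=du(\xi),
\]
well defined up to the scaling of $\xi$ and compatible with specialization.
\qed
\end{construction}

In the relative case a datum is a collection of elements
$\eta_i\in Q(W(D_i))$. For $c\in\foB$, the datum $(c,\ldots,c)$ has a
solution with $u=0$, by \eqref{Wsequence}. Hence
\begin{equation}\label{constant}
\rho(c,\ldots,c)=0 .
\end{equation}
In the absolute case, a datum at a generic tangent tuple is the same as an
element of $Q(H^0(\omega))$. Indeed, for $m\ge2$ each $D_i$ is good, so $C$
is bijective on $W_1/H^0(\omega)$.

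\begin{definition}
In the relative case, consider a tangent tuple with local equations $h_i$ at
$x$, such that there is a unique relation $\sum c_i\,dh_i(x)=0$ up to
scaling. Write $\alpha_i\in W(D_i)$ locally as $A_i\theta/h_i$, where
$\theta$ generates $\omega$. For $\alpha=(\alpha_i)$ put
\[
\sigma(\alpha)=\sum_ic_iA_i(x).
\]
This linear form is again well defined up to a non-zero scalar.
\end{definition}

The invariant $\rho$ can be computed on a divisor, as follows.

\begin{lemma}\label{descent}
Let $m\ge2$. Consider an admissible tuple over a field, and a smooth
component $Y'$ of $D_1$ which is a complete intersection satisfying $(G_1)$.
Let $(\lambda,u)$ be a solution for a datum $\eta$ vanishing on $W(D_i)$ for
all $i\ge2$. Then it induces a solution $(\lambda',u|_{Y'})$ on $Y'$, in the
absolute case, for the tuple cut out by $D_2,\ldots,D_m$. The restriction of
$\lambda'$ to $H^0(\omega_{Y'})^{(p)}$ is the unique element of
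$Q(H^0(\omega_{Y'}))$ which pulls back to $\eta|_{W(Y')}$.
\end{lemma}

\begin{proof}
Let $E=D_2+\cdots+D_m$. Since $W(E)\subseteq W'$, the restriction of
$\lambda$ to $W(E)^{(p)}$ lies in $Q(W(E))$. It is zero by
Lemma~\ref{weights}. So $\lambda$ and \eqref{solution} descend along
\[
0\to W(E)\to W(Y'+E)\to H^0(Y',\omega_{Y'}(E))\to0 .
\]
For uniqueness, note that $W(Y')\to H^0(\omega_{Y'})$ is bijective in the
relative case. In the absolute case its cokernel is $H^1(\omega)$, on which
$C$ is bijective.
\end{proof}

\subsection{Specialization to a pole}
Let $m\ge2$, and let $Y$ satisfy $(G_2)$. Fix a tangent tuple over an
algebraically closed field $\Bbbk$ which is generic over $k$. Let
$\Bbbk_1\subseteq\Bbbk$ be the algebraic closure of $k(D_1)=k(S_{e_1})$.
Let $s$ be a vector, defined over $\Bbbk_1$, in the fibre at $D_1$ of a
vector bundle on $S_{e_1}$. We say $s$ \emph{has a pole} if there is an
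irreducible hypersurface $\shH\subseteq S_{e_1}$ such that the coordinates
of $s$ in a local frame are not all integral over the local ring of $\shH$.

If $s$ has no pole and the bundle is a sum of copies of $\O(-p)$, then
$s=0$. Indeed, the coefficients of the minimal polynomials of its
coordinates are global sections of negative line bundles. In the same way,
if $s$ has no pole and the bundle is trivial, then $s$ is defined over $k$.

\begin{lemma}\label{specialize}
Suppose $s$ has a pole. Then there is a valuation ring $R_1\supseteq k$ of
$\Bbbk_1$, with residue field $\kappa$, over which $s$ is not integral, and
which has the following properties. Bars denote reductions.
\begin{enumerate}
\item $\bar D_1$ is smooth, or is the union of two smooth complete
intersections with good intersection. Each component satisfies $(G_1)$.
\item For each component $Y'$ of $\bar D_1$, the ring $R_1$ extends to a
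valuation ring $R$ of $\Bbbk$ such that
$(\bar D_2,\ldots,\bar D_m,\bar x,\bar\xi)$ is generic over $\kappa$ among
the tuples tangent on $Y'$.
\item For such $R$, the tuple $(\bar D_2,\ldots,\bar D_m)$ is generic over
$k$ in $\prod_{i\ge2}S_{e_i}$, and $(\bar D_1,\ldots,\bar D_m)$ is
admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The singular members of $S_{e_1}$ form a proper irreducible closed
subset. If this is not $\shH$, let $y$ be the generic point of $\shH$. If it
is $\shH$, let $y$ be the generic point of the locus of sums of two divisors
of degrees $e_0$ and $e_1-e_0$. Such sums are singular because $m\ge2$, so
$y\in\shH$. In both cases $s$ is not integral over the local ring at $y$.
Hence it is not integral over some valuation ring $R_1$ dominating that
local ring. Now (1) follows from Lemma~\ref{cone} in the first case, and
directly from $(G_2)$ in the second.

(2) Consider the open subset of
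$\shT\times_{S_{e_1}}\operatorname{Spec}R_1$ on which $D_1$ is smooth at
$x$. It is smooth over $R_1$. Its generic fibre is irreducible, and our
tuple is a generic point of that fibre. The tuples with $x\in Y'$ form a
component of the special fibre. Take for $R$ a valuation ring dominating the
local ring of this component.

(3) The tuple $(\bar D_2,\ldots,\bar D_m)$ is generic over $\kappa$ in the
irreducible hypersurface $\Delta(Y')\subseteq\prod_{i\ge2}S_{e_i}$ of tuples
tangent on $Y'$. If it is not generic over $k$ in the product, then
$\Delta(Y')$ is defined over $k$. But $Y'$ is not defined over $k$, so it
has a conjugate $Y''\ne Y'$ under $\operatorname{Aut}(\kappa/k)$, and
$\Delta(Y'')=\Delta(Y')$. This is impossible, because by Bertini's theorem a
general tuple tangent on $Y'$ at a point outside $Y''$ is transversal on
$Y''$.

The same use of Bertini's theorem shows that $\bar Z$ is finite. Let
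$2\le|J|\le m-1$. If $1\notin J$, then $\bar D_J$ is good by $(G_2)$. If
$1\in J$, then at most $m-2$ other divisors occur, and these are jointly
generic over $\kappa$. So $\bar D_J$ is good by (1), together with $(G_2)$
and Lemma~\ref{split} when $\bar D_1$ is reducible.
\end{proof}

Choose $\pi$ in the maximal ideal of $R_1$ such that $\pi s$ is integral
with non-zero reduction. We call this reduction the \emph{leading term} of
$s$. By (3), the valuation of $R$ is trivial on the algebraic closure of
$k(D_i)$ for each $i\ge2$.

\subsection{Vanishing of $\rho$}

\begin{proposition}\label{absolute}
In the absolute case, let $\eta\in Q(H^0(\omega))$ be non-zero and defined
over $k$. Then $\rho(\eta)\ne0$ at a generic tangent tuple.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ we use Serre's description of the kernel
of Frobenius \cite{Serre}. The functional $\eta$ corresponds to a non-zero
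class in $H^1(\O_Y)$ killed by $F$. Represent it by a repartition $(r_P)$
over $k$. There is a rational function $w$ over $k$ such that $r_P^p-w$ is
regular at $P$ for all $P$. The class is non-zero, so $w$ is not a $p$-th
power and $dw\ne0$. Let $\beta\in H^0(\omega(2x))$ have a double pole at the
generic point $x$. Then $C\beta$ has at most one simple pole, and so it is
regular. Hence
\[
\Res_x(u\beta)=\eta(C\beta)=\sum_{P\ne x}\Res_P(r_P^p\beta)
=\sum_{P\ne x}\Res_P(w\beta)=-\Res_x(w\beta).
\]
As $\Res_x\beta=0$, this says $du(\xi)=-dw(\xi)$, which is non-zero.

Now let $m\ge2$, and let $\eta_i\in Q(W(D_i))$ be the extension of $\eta$.
It is defined over $k(D_i)$. The spaces $W(D_1)$ form a sum of copies of
$\O(1)$ on $S_{e_1}$. So $\eta_1$ is a non-zero vector in a sum of copies of
$\O(-p)$, and it has a pole. Apply Lemma~\ref{specialize}. By
Lemma~\ref{weights}, the leading term is non-zero on $W(Y')$ for some
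component $Y'$. Choose $R$ for this component.

The datum $\pi\eta$ is defined over $R$, and its reduction vanishes on
$W(\bar D_i)$ for $i\ge2$. By Lemma~\ref{descent}, the reduction of
$\rho(\pi\eta)$ is $\rho(\eta')$, computed at a generic tangent tuple on
$Y'$, for a non-zero $\eta'\in Q(H^0(\omega_{Y'}))$ defined over $\kappa$.
This is non-zero by induction.
\end{proof}

\begin{proposition}\label{relative}
In the relative case, consider a generic tangent tuple and elements
$\eta_i\in Q(W(D_i))$, with $\eta_i$ algebraic over $k(D_i)$. Suppose
$\rho(\eta)=0$. Then every $\eta_i$ lies in the $k$-vector space $\foB$. If
all but one of the $\eta_i$ are zero, then so is the remaining one.
\end{proposition}

\begin{proof}
If $\eta_1$ had a pole, we could specialize exactly as in the previous
proof, and Proposition~\ref{absolute} for $Y'$ would give $\rho(\eta)\ne0$.
So $\eta_1$ has no pole. Over $S_{e_1}$, the first term of
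\eqref{Wsequence} is a quotient of a sum of copies of $\O(1)$, and the last
term is trivial. Hence $\eta_1$ vanishes on the first term and is constant
on the last. That is, $\eta_1\in\foB$, and likewise for the other indices.

For the second claim, suppose $\eta_i=0$ for $i\ge2$. Apply
Lemma~\ref{descent} with $Y'=D_1$, and then Proposition~\ref{absolute} over
$\Bbbk_1$.
\end{proof}

\subsection{Vanishing of $\sigma$}

\begin{proposition}\label{sigma}
In the relative case, consider a generic tangent tuple and elements
$\alpha_i\in K(W(D_i))$, with $\alpha_i$ defined over $k(D_i)$. If
$\sigma(\alpha)=0$, then the $\alpha_i$ are the restrictions of a single
$\beta\in\foA$.
\end{proposition}

\begin{proof}
\emph{Step 1. The $\alpha_i$ have no poles.} Suppose $\alpha_1$ has one.
Apply Lemma~\ref{specialize}, choosing a component $Y'$ on which the leading
term is non-zero. The differentials $d\bar h_i(\bar x)$ for $i\ge2$ are
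independent, so $\bar c_1\ne0$. Reducing $\sigma(\pi\alpha)=0$ shows that
the leading term vanishes at $\bar x$. But $\bar x$ is generic on $Y'$ over
$\kappa$, a contradiction.

\emph{Step 2. They come from one $(m-1)$-form.} Let $M_i$ be the kernel of
$\Gamma_{e_i}\otimes\O_Y\to L^{e_i}$. The universal divisor over $S_{e_i}$
is the bundle of lines in $M_i$. Its relative dualizing sheaf is the
restriction of $(\omega\otimes L^{e_i})\boxtimes\O(1)$. By Step~1,
$\alpha_i$ is a global section of this sheaf, that is, a map
$A_i:M_i\to\omega\otimes L^{e_i}$.

Adding to $h_i$ a section vanishing doubly at $x$ does not change the
relation $(c_i)$. So the identity $\sigma(\alpha)=0$ shows that $A_i$
factors through the surjection $M_i\to\Omega^1_Y\otimes L^{e_i}$. Thus
$A_i(h)=dh\wedge\beta_i$ with $\beta_i\in H^0(\Omega_Y^{m-1})$, and
$\alpha_i=\beta_i|_{D_i}$. The identity now reads
\[
\sum_{i\ge2}c_i\,dh_i\wedge(\beta_i-\beta_1)=0\quad\text{at }x .
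\]
The $c_i\,dh_i$ for $i\ge2$ are independent general covectors annihilating
$\xi$, and $(x,\xi)$ is general. Hence all $\beta_i$ equal one form $\beta$.

\emph{Step 3. The form $\beta$ is locally exact.} We have $C(\beta|_D)=0$ in
the universal family of smooth $D\in S_{e_1}$. Locally this says that
$C(h^{-1}dh\wedge\beta)$ is regular. Apply this to $h+\epsilon h'$ with
$\epsilon^2=0$ and $h'\in\Gamma_{e_1}$. We find that
\[
C\big(d(h'/h)\wedge\beta\big)=-C\big(h'\,d\beta/h\big)
\]
is regular. So $\gamma=\Res_D(d\beta/h)$ satisfies $C(h'\gamma)=0$ for all
$h'$. Since $e_1$ is large, the $h'$ include, up to a common factor, all
monomials with exponents $<p$ in a $p$-basis of $k(D)$. They therefore span
$k(D)$ over $k(D)^p$, and $\gamma=0$. As $D$ was arbitrary, $d\beta=0$.
Finally $(C\beta)|_D=C(\beta|_D)=0$, so $C\beta=0$ by Lemma~\ref{lefschetz}.
\end{proof}

\section{Smoothing a union of divisors}

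Throughout this section we are in the relative case.

\subsection{The first order pairing}
Let $D_i=\{h_i=0\}$, for $1\le i\le r$, be jointly generic divisors of large
degrees. Put $D=\sum D_i$ and $f=\prod h_i$, of degree $d$. By
Lemma~\ref{weights},
\[
K(W(D))=\bigoplus_iK(W(D_i)),\qquad Q(W(D))=\bigoplus_iQ(W(D_i)).
\]

\begin{definition}
Let $g\in\Gamma_d$, $\alpha\in K(W(D))$ and $\eta\in Q(W(D))$. The product
$(g/f)\alpha$ is a section of $\omega(2D)/\omega(D)$. Since
$H^1(\omega(D))=0$, it lifts to some $\psi\in W(2D)$. Put
\[
B_g(\alpha,\eta)=\eta(C\psi).
\]
This does not depend on the lift, and it is linear in $g$, $\alpha$ and
$\eta$.
\end{definition}

The pairing is local in the following sense. Let $I$ be a set of indices and
$g=g_I\prod_{i\notin I}h_i$. For $i\notin I$, the product $(g/f)\alpha_i$ is
zero in $\omega(2D)/\omega(D)$. Hence
\begin{equation}\label{local}
B_g(\alpha,\eta)=B_{g_I}\big((\alpha_i)_{i\in I},(\eta_i)_{i\in I}\big),
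\end{equation}
where the right-hand side is formed with the divisors indexed by $I$ only.

\begin{lemma}\label{firstorder}
For a general $D'\in S_d$, the number $\delta(D')$ is at most the corank of
the bilinear form $B_g$.
\end{lemma}

\begin{proof}
Let $D_t=\{f+tg=0\}$. Extend $\alpha$ to a section $\alpha_t$ of $W(D_t)$
modulo $t^2$. Expanding $1/(f+tg)$ gives $\alpha_t=\alpha-t\psi$ in $W(2D)$,
where $\psi$ lifts $(g/f)\alpha$. The Frobenius twist of $D_t$ is constant
modulo $t^2$, and so $\eta(C\alpha_t)=-tB_g(\alpha,\eta)$. Thus $-B_g$ is
the map from kernel to cokernel induced by the derivative of $C$. It follows
that the generic rank of $C$ exceeds its rank at $t=0$ by at least the rank
of $B_g$.
\end{proof}

\subsection{The pole along the tangent tuples}
Now take $r=m$. Let $R$ be a valuation ring of the algebraic closure of
$k(D_1,\ldots,D_m)$ dominating the local ring of $\Delta(Y)$, with residue
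field $\kappa$. The reduced tuple is a generic tangent tuple. Each
$\bar D_i$ is generic, so $K(W(D_i))$ and $Q(W(D_i))$ are free over $R$ and
commute with reduction.

\begin{lemma}\label{pole}
There are $g\in\Gamma_d\otimes R$ and $\pi\in R$ such that the bilinear form
$\pi B_g$ is defined over $R$ and reduces to a non-zero multiple of
$\sigma(\alpha)\rho(\eta)$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\eta$ be defined over $R$, and choose $\psi$ and a
solution $(\lambda,u)$ over $R$. Over the fraction field, $Z$ consists of
reduced points $P$. By \eqref{solution}, the element of $Q(W(D))$ extending
$\eta$ is $\lambda-\sum_Pu(P)\Res_P^{(p)}$. Therefore
\[
B_g(\alpha,\eta)=\lambda(C\psi)-\sum_Pu(P)\Res_P\psi .
\]
Extend $u$ to a function $\tilde u$ on an affine neighbourhood of $Z$ in
$Y_R$. Both $\lambda(C\psi)$ and the total residue
$\sum_P\Res_P(\tilde u\psi)$ lie in $R$. So modulo $R$,
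\[
B_g(\alpha,\eta)\equiv\sum_P\Res_P\big((\tilde u-u(P))\psi\big).
\]
Each term depends only on $\psi$ modulo $\omega(D)$, where it equals
$\sum_igA_i\theta/(h_if)$. Write $dh_1\wedge\cdots\wedge dh_m=J\theta$, and
define $J_i$ in the same way with $h_i$ replaced by $\tilde u$. Using the
$h_i$ as coordinates at $P$, we obtain
\[
B_g(\alpha,\eta)\equiv\sum_P\frac{g(P)\sum_iA_i(P)J_i(P)}{J(P)^2}.
\]

Only the two points $P_1,P_2$ which specialize to $x$ contribute modulo $R$.
Since $R$ is henselian, they form a component
$\operatorname{Spec}R[z]/((z-z_1)(z-z_2))$ of $Z$. Put $\pi=z_1-z_2$, an
element of the maximal ideal. Then $J(P_1)$ is a unit times $\pi$. By very
ampleness we may choose $g$ restricting to $z-z_2$ on this component. Then
$\pi B_g$ is integral, and it reduces to a fixed non-zero multiple of
$\sum_iA_i(x)J_i(x)$. The matrix of the $dh_i(x)$ has corank one, with
kernel $\xi$ and left kernel $(c_i)$. So $J_i(x)=c_i\,du(\xi)$ up to a fixed
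non-zero scalar.
\end{proof}

\begin{proposition}\label{alternative}
For $1\le i\le m$, let $E_i$ be a finite extension of $k(D_i)$, and let
$\alpha_i\in K(W(D_i))$ and $\eta_i\in Q(W(D_i))$ be defined over $E_i$.
Suppose $B_g(\alpha,\eta)=0$ for all $g$, in the fraction field of the
domain $E=E_1\otimes_k\cdots\otimes_kE_m$. Then one of the following holds.
\begin{enumerate}
\item The $\alpha_i$ are the restrictions of a single element of $\foA$.
\item Every $\eta_i$ lies in $\foB$, and $\rho(\eta)=0$ at a generic tangent
tuple.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O=k(D_1)\otimes_k\cdots\otimes_kk(D_m)$. This is a subring of $R$, and
$E$ is finite and free over it. Hence the identity
$\pi B_g(\alpha,\eta)=0$ holds in $E\otimes_OR$. By Lemma~\ref{pole},
\[
\sigma(\alpha)\rho(\eta)=0\quad\text{in the finite $\kappa$-algebra }
E\otimes_O\kappa .
\]
If $\rho(\eta)$ is not a unit, it vanishes under some homomorphism to
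$\kappa$. Then Proposition~\ref{relative} gives (2).

Otherwise $\sigma(\alpha)=0$. Choose $k(D_i)$-linear maps
$\tau_i:E_i\to k(D_i)$ with $\tau_i(1)=1$, and apply their tensor product.
This gives $\sigma(\tau_1\alpha_1,\ldots,\tau_m\alpha_m)=0$. By
Proposition~\ref{sigma}, $\tau_i\alpha_i=\beta|_{D_i}$ for one
$\beta\in\foA$. Changing a single $\tau_i$ does not change $\beta$, because
$m\ge2$ and $\beta$ is determined by any one of its restrictions. So
$\tau_i(\alpha_i-\beta|_{D_i})=0$ for every choice of $\tau_i$. These
choices span the dual of $E_i$, and (1) follows.
\end{proof}

\subsection{Independence}
In Proposition~\ref{alternative} the pair $(\alpha_i,\eta_i)$ depends on
$D_i$ only, while a kernel vector of $B_g$ depends on all the divisors at
once. The following lemma closes this gap. It is a finite form of the
familiar fact that an indiscernible sequence in an algebraically closed
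field is independent over an initial segment.

\begin{lemma}\label{independence}
Given $l$ and $\varepsilon$, there is an $M$ with the following property.
Let $S$ be an irreducible variety. Let $z_1,\ldots,z_M$ be points of a
variety over $S$ whose images $y_1,\ldots,y_M\in S$ are jointly generic over
$k$. Suppose that $k(z_i)$ has transcendence degree at most $\varepsilon$
over $k(y_i)$, and that the locus of $(z_1,\ldots,z_M)$ over $k$ is
invariant under permutations. Then there is an algebraically closed field
$k'\supseteq k$ over which $l$ of the $z_i$ are algebraically independent of
one another and have generic images in $S$.
\end{lemma}

\begin{proof}
Let $s=\dim S$ and $j_0=l(\varepsilon+1)$, and take
$M>j_0(\varepsilon+1)$. Put $k_j=k(z_1,\ldots,z_j)$. For $j\le j_0$ the
point $y_{j+1}$ is generic over $k_j$. Otherwise, by symmetry, no later
$y_i$ is generic over $k_j$, and then
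\[
Ms\le j(s+\varepsilon)+(M-j)(s-1),
\]
contrary to the choice of $M$. So for $j\le j_0$ the transcendence degree of
$k_{j+1}$ over $k_j$ lies between $s$ and $s+\varepsilon$. By symmetry it is
non-increasing in $j$. Hence it is constant on some $l$ consecutive indices
$j,\ldots,j+l-1$. Take for $k'$ the algebraic closure of $k_j$, and take the
points $z_{j+1},\ldots,z_{j+l}$.
\end{proof}

\begin{theorem}\label{core}
Let $Y$ be a smooth complete intersection of dimension $m\ge2$ satisfying
$(G_2)$. For all sufficiently large $d$, a general $D\in S_d$ has
\[
\delta(D)=\max\{a_{m-1}(Y),\,b_{m-1}(Y)\}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lefschetz} gives the lower bound, so we prove the upper bound.

\emph{Step 1. Surviving vectors.} Fix a large $e$. Let $\varepsilon$ be four
times the larger of the values of $\delta$ on the generic members of $S_e$
and $S_{e+1}$. Let $M$ be given by Lemma~\ref{independence} for $l=2m$.
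Every sufficiently large $d$ can be written as $M_1e+M_2(e+1)$ with
$M_1,M_2\ge M$.

Take $M_1$ divisors of degree $e$ and $M_2$ of degree $e+1$, and a section
$g_0\in\Gamma_d$, all jointly generic. Let $\alpha$ and $\eta$ be
independent generic elements of the left and right kernels of $B_{g_0}$.
These data form a generic point of an irreducible variety, on which the
permutations of divisors of equal degree act.

The form $B_{g_0}$ has maximal rank in the linear space of all $B_g$.
Consequently
\begin{equation}\label{maxrank}
B_g(\alpha,\eta)=0\qquad\text{for all }g\in\Gamma_d,
\end{equation}
since otherwise $B_{g_0}+tB_g$ would have larger rank for general $t$. This
is a standard observation on linear spaces of matrices; compare
\cite{Flanders}.

Call $\alpha_i$ and $\alpha_{i'}$ \emph{related} if they come from the same
element of $\foA$, after extension of scalars. Define the same notion for
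$\eta_i$ and $\eta_{i'}$ using $\foB$. Both are closed conditions. Suppose
$\alpha_i$ and $\alpha_{i'}$ are related for one pair of divisors of
different degrees. By symmetry this holds for all such pairs, and so all
components of $\alpha$ come from one element of $\foA$. As $\alpha$ is
generic in the left kernel, $B_{g_0}$ has corank at most $a_{m-1}(Y)$. In
the same way, a related pair $\eta_i,\eta_{i'}$ in different degrees bounds
the corank by $b_{m-1}(Y)$. In either case Lemma~\ref{firstorder} finishes
the proof. We assume from now on that there is no related pair of either
kind in different degrees, and derive a contradiction.

\emph{Step 2. Separating the variables.} Form $M$ disjoint pairs, each
consisting of one triple $(D_i,\alpha_i,\eta_i)$ of each degree, and apply
Lemma~\ref{independence} to them. Keep the triple of degree $e$ from $m$ of
the resulting pairs, and the triple of degree $e+1$ from the other $m$.
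Replace $k$ by $k'$. Our $2m$ triples now form a generic point of a product
$\prod V_i$ of irreducible varieties, each of which dominates its linear
system.

By \eqref{local} and \eqref{maxrank}, for each set $I$ of $m$ of these
indices the pairings $B_{g_I}$ vanish identically on $\prod_{i\in I}V_i$.
Choose a general closed point of $\prod V_i$. Through its $i$-th component
choose an irreducible subvariety of $V_i$ which is dominant and generically
finite over the linear system, and replace $V_i$ by this subvariety. The
identities persist, and pairs in different degrees remain unrelated.
Proposition~\ref{alternative} now applies to every $I$.

\emph{Step 3. The contradiction.} If $I$ contains both degrees, then case
(1) of Proposition~\ref{alternative} is excluded. So all $\eta_i$ lie in
$\foB$, and $\rho((\eta_i)_{i\in I})=0$ for every such $I$. This last
condition involves only the degrees and the constant vectors $\eta_i$.

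Take two such sets which differ by exchanging two indices $i,i'$ of equal
degree. Subtracting gives $\rho(\eta_i-\eta_{i'},0,\ldots,0)=0$, so
$\eta_i=\eta_{i'}$ by Proposition~\ref{relative}. Thus the $\eta_i$ take one
value $c$ in degree $e$ and one value $c'$ in degree $e+1$. Now let $I$
contain exactly one index of degree $e+1$. Subtracting \eqref{constant}
gives $\rho(c'-c,0,\ldots,0)=0$, and so $c'=c$. This is a related pair in
different degrees.
\end{proof}

\section{The main theorems and conclusions}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Lemma~\ref{lefschetz} shows that (2) implies (1). It also shows that, under
(1), a smooth complete intersection $T$ of dimension at most $N$ is good if
and only if $\delta(T)=0$.

We prove that (1) implies (2) by induction on $N$. For $N=0$ this is
Bertini's theorem. Let $N\ge1$. By induction we may enlarge $e_0$ so that
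all general complete intersections of dimension less than $N$ are good. Put
$r=n-N$. Let $Y$ be a generic complete intersection of type
$(t_2,\ldots,t_r)$ with $e_0\le t_i<2e_0$. It has dimension $N+1$ and
satisfies $(G_2)$, and $a_N(Y)=b_N(Y)=0$ by Lemma~\ref{lefschetz}. By
Theorem~\ref{core}, the general complete intersection of type
$(d_1,t_2,\ldots,t_r)$ is good for all sufficiently large $d_1$. There are
only finitely many lists $(t_i)$, so one bound $d_0\ge e_0$ serves for all
of them.

Finally, every degree $\ge e_0$ is a sum of degrees in $[e_0,2e_0)$.
Repeated use of Lemma~\ref{split} shows that the general complete
intersection of type $(d_1,\ldots,d_r)$ is good whenever all $d_i\ge d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{criterion} for $N=n-2$, we may choose $e_0$ so that $X$
satisfies $(G_2)$. Now apply Theorem~\ref{core} with $Y=X$.
\end{proof}

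\subsection{Examples and remaining questions}

\begin{example}
(1) Let $X$ be any smooth complete intersection of dimension $n\ge2$ in a
projective space. Then $H^j(\O_X)=H^0(\Omega_X^j)=0$ for $0<j<n$. So the
general section of $X$ of every sufficiently high degree has invertible
Hasse--Witt matrix, however special $X$ may be. This covers the example in
the introduction.

(2) We always have $a_1(X)=b_1(X)$, by the exact sequence
$0\to\O_X\to F_*\O_X\to B\Omega^1_X\to0$. Hence Theorem~\ref{main} applies
to every threefold on which $F$ is bijective on $H^1(\O_X)$. For instance,
let $X$ be the product of a non-ordinary K3 surface with $\mathbb P^1$. Then
$a_2(X)=b_2(X)=1$. In every characteristic, the Hasse--Witt matrix of a
general surface of high degree in $X$ therefore has corank exactly one.
\qed
\end{example}

Two questions are not answered by the arguments above.

(1) It is natural to ask whether the formula of Theorem~\ref{main} holds
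without the hypothesis on $j<n-1$. Without it, the deeper strata $D_J$
contribute to $K(W(D))$. The corresponding forms have poles on several
components at once, and the locality \eqref{local}, on which Step~2 above
depends, is no longer available.

(2) When $\delta(Y)>0$, we have determined the kernel of $F$ but not the
kernels of its iterates. These would be needed to find the number of unit
roots of the general section in that case.

\end{document}
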